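\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Club Isomorphic Kurepa Trees]{All Everywhere Kurepa Trees Can Be Club Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From an inaccessible cardinal we obtain a model of Martin's Axiom in which Kurepa
trees exist, any two everywhere Kurepa trees are club isomorphic, and every
$\omega_1$-tree club embeds in every Kurepa tree. In this model all Kurepa trees are
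club minimal. Without large cardinals, we obtain a model of $\GCH$ in which a Kurepa
tree with no Aronszajn subtree club embeds in every Kurepa tree.
\end{abstract}

\maketitle

\section{Introduction}

Two $\omega_1$-trees are \emph{club isomorphic} if their restrictions to some closed
unbounded set of levels are isomorphic. Abraham and Shelah showed that this relation
may identify all pruned Aronszajn trees.

\begin{thm}\cite{AS}\label{AS}
It is consistent that any two pruned Aronszajn trees are club isomorphic.
\end{thm}

For Kurepa trees the counterpart of being pruned is being \emph{everywhere Kurepa},
which means that each node lies on at least $\aleph_2$ cofinal branches. Every Kurepa
tree has an everywhere Kurepa subtree. Lamei Ramandi proved an analogue of Theorem
\ref{AS} for the subtrees of one particular tree.

\begin{thm}\cite{LR}\label{LR}
$\GCH$ is consistent with the existence of a Kurepa tree which has no Aronszajn
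subtree and is club isomorphic to each of its everywhere Kurepa subtrees.
\end{thm}

He later obtained a minimal Kurepa line \cite{line}. As for statements about all
Kurepa trees, Komj\'ath used two inaccessible cardinals to get a model in which
Kurepa trees exist and all of them have Aronszajn subtrees. Lamei Ramandi and
Todorcevic \cite{LRT1} reduced the hypothesis to one inaccessible and made the
subtrees Suslin. An early version of \cite{LRT2} asks whether it is consistent that
Kurepa trees exist and all everywhere Kurepa trees are club isomorphic. We answer
this question.

\begin{thm}\label{main}
If there is an inaccessible cardinal, then some forcing extension satisfies Martin's
Axiom, $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and the following.
\begin{enumerate}
\item There is a Kurepa tree, and any two everywhere Kurepa trees are club isomorphic.
\item Every $\omega_1$-tree club embeds in every Kurepa tree.
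\item Any two pruned Aronszajn trees are club isomorphic.
\end{enumerate}
\end{thm}

So the minimality which Theorem \ref{LR} provides for one Kurepa tree can hold for
all of them. Clause (1) is incompatible with $\GCH$, and also with the existence of a
Kurepa tree without Aronszajn subtrees (Proposition \ref{sharp}). If these two
features of Theorem \ref{LR} are kept, its minimal tree can still be made the least
Kurepa tree, and this needs no large cardinal.

\begin{thm}\label{least}
$\GCH$ is consistent with the existence of a Kurepa tree which has no Aronszajn
subtree, is club isomorphic to each of its everywhere Kurepa subtrees, and club
embeds in every Kurepa tree.
\end{thm}

The proof of Theorem \ref{main} has two main ingredients. One is that a proper
forcing can make a free Suslin tree club isomorphic to an arbitrary pruned splitting
$\omega_1$-tree, even one with many branches. The other is an iteration which keeps a
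supply of free Suslin trees inside a fixed tree $T$, although these trees are
continually used up. The supply gives $T$ new branches. Any other tree either
contains a copy of a tree from the supply, and then can be made to contain any given
tree, or else can be prevented from becoming Kurepa.

Section \ref{iteration} develops the iteration. Its limit stages adapt Shelah's free
limits \cite{Sh}. Theorem \ref{main} is proved in Section \ref{iso}. Theorem
\ref{least} is proved in Section \ref{gch}, using the iteration theory of \cite{LR}.

We assume throughout that a node of limit height is determined by its predecessors.
An \emph{$\omega_1$-tree} $S$ has height $\omega_1$ and countable levels $S_\nu$.
Subtrees are downward closed, and a \emph{branch} is a chain meeting every level. We
write $b(\nu)$ and $x\rest\nu$ for the node of height $\nu$ on $b$ and below $x$. A
\emph{club embedding} of $X$ in $S$ is a level and order preserving injection
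$X\rest C\to S\rest C$, where $C$ is a club. A tree is \emph{pruned} if every node
has extensions on all higher levels, and \emph{splitting} if every node has
incomparable extensions. Suslin trees are taken to be pruned. A subset of a tree is
\emph{dense} if it has an element above every node, and \emph{special} if it is a
countable union of antichains. A \emph{tuple} is a finite sequence of distinct nodes
of the same height. A Suslin tree is \emph{free} if, for each nonempty tuple, the
levelwise product of the cones above its nodes is Suslin.

The following standard facts are used freely; see \cite{Ba,To}. There is a free Suslin
tree under $\diamondsuit$. A Suslin tree adds no countable sequences, and any branch
through it in an outer model is generic. A $\sigma$-closed forcing preserves Suslin
trees and adds no branches to $\omega_1$-trees. If $P$ is ccc, then $P\times Q$ is
ccc exactly when $P$ forces that $Q$ is ccc. If a tree has no uncountable chain, then
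the poset specializing it with finite conditions is ccc \cite{BMR}.

\section{Free Forests, Iteration and Chain Condition}\label{iteration}

Fix an inaccessible cardinal $\kappa$ and a free Suslin tree $T$ in $V$. For
$R\subseteq T$ and $x\in R$, the \emph{piece} of $R$ at $x$ is
\[R[x]=\{y\geq x:\text{ every $z$ with $x\le z\le y$ is in } R\}.\]
We call $R$ a \emph{forest} if each piece $R[x]$ meets every level above $x$. For a
tuple $\bar x$ from $R$, the \emph{product} $R[\bar x]$ is the tree of tuples
$\bar y$ with $y_i\in R[x_i]$ for all $i$. The empty product is the trivial forcing.
A nonempty forest is \emph{free} if all its other products are Suslin.

It is convenient to have generic objects at hand, so we argue in an extension $V^*$
of $V$ by $\Col(\omega,\kappa)$. In this section \emph{generic} filters are
$V$-generic filters in $V^*$, branches of $T$ are taken from $V^*$, and $\omega_1$
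means $\omega_1^V$. A \emph{statement} is a first order assertion about the
hereditarily countable sets of $V^*$, with parameters in $V_\kappa$. If $G$ is
generic for a poset in $V_\kappa$, then $V^*$ is a $\Col(\omega,\kappa)$-extension of
$V[G]$. By homogeneity, the truth of a statement about elements of $V[G]$ is
therefore uniformly definable in $V[G]$. In particular the posets defined below
belong to $V$.

A \emph{suitable} model is, in $V$, a countable $M\prec H_\theta$ containing $\kappa$
and $T$, where $\theta$ is large. We write $\delta=M\cap\omega_1$. A filter $G$ is
\emph{$M$-generic} if $G\cap M$ meets all dense sets in $M$.

\begin{defn}
A \emph{stage} is a pair $(P,\dot R)\in V_\kappa$ such that $P$ preserves $\omega_1$
and forces that $\dot R$ is a free forest.
\begin{itemize}
\item A \emph{position} is a pair $(G,\bar b)$, where $G\subseteq P$ is generic and
$\bar b$ is a finite sequence of distinct branches, each eventually in $R=\dot R^G$.
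\item A \emph{neighborhood} is a pair $(p,\bar x)$, where $p$ forces that $\bar x$ is
a tuple from $\dot R$. It \emph{contains} $(G,\bar b)$ if $p\in G$ and $\bar b$ runs
through $R[\bar x]$, that is, each $b_i$ passes through $x_i$ and stays in $R$ from
there on.
\item For suitable $M$, an \emph{$M$-position} is a triple $(G,\bar b,B)$ such that
$G$ is $M$-generic, $(G,\bar b)$ is a position with a neighborhood in $M$, and $B$ is
a finite set of branches which lie in $R$ from level $\delta$ on.
\end{itemize}
\end{defn}

A position in $(p,\bar x)$ is generic for $P*\dot R[\bar x]$ below $p$. So the
forcing theorem gives the following.

\begin{fact}\label{nbhd}
A statement which holds of a position holds throughout some neighborhood
$(p,\bar x)$ of it. The tuple $\bar x$ can be taken arbitrarily high.
\end{fact}

\begin{defn}\label{tower}
A \emph{tower} is a sequence of stages $(P_\alpha,\dot R_\alpha)$, with commuting
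complete embeddings which we treat as inclusions, such that $P_0$ is trivial,
$R_0=T$, and the following hold for $\alpha<\beta$.
\begin{itemize}
\item[(a)] $P_\beta$ forces that $R_\beta\setminus R_\alpha$ is countable and that
every piece of $R_\alpha$ includes a piece of $R_\beta$.
\item[(b)] Let $M$ be suitable and contain $\alpha$ and the sequence of stages up to
and including $\beta$. Let $(G_\alpha,\bar b,B)$ be an $M$-position. Suppose that
$U\in M$ is a neighborhood at stage $\beta$ which contains $(G_\beta,\bar b)$ for
some $G_\beta\supseteq G_\alpha$. Then such a $G_\beta$ can be chosen so that
$(G_\beta,\bar b,B)$ is an $M$-position.
\end{itemize}
If a tower has limit length $\lambda<\kappa$, a \emph{thread} is an increasing
sequence $\langle G_\alpha:\alpha<\lambda\rangle$ of generic filters for its posets.
\end{defn}

\begin{lem}\label{reflect}
In a tower let $\alpha\le\beta$, let $M$ and $(G_\alpha,\bar b,B)$ be as in
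\textup{(b)}, and let $\Phi$ be a statement with parameters in $M$. Suppose that
$\Phi(G_\beta,\bar c,a)$ holds for some $a\in V_\kappa$ and some position
$(G_\beta,\bar c)$ such that $G_\beta\supseteq G_\alpha$ and $\bar c$ end extends
$\bar b$. Then these can be chosen so that $a\in M$ and $(G_\beta,\bar c,B)$ is an
$M$-position.
\end{lem}

\begin{proof}
By Fact \ref{nbhd} there are $a,p,\bar x,\bar y\in V_\kappa$ such that
$\Phi(\cdot,\cdot,a)$ holds throughout the neighborhood
$(p,\bar x^\frown\bar y)$, and $(p,\bar x)$ contains $(G_\beta,\bar b)$ for some
$G_\beta\supseteq G_\alpha$. This is expressible in $V[G_\alpha][\bar b]$. Since
$\bar b$ is generic for a ccc poset in $M[G_\alpha]$, the model
$M[G_\alpha][\bar b]$ is elementary in $H_\theta[G_\alpha][\bar b]$ and meets $V$ in
$M$. So we may take $a,p,\bar x,\bar y\in M$. Apply (b), which is trivial if
$\alpha=\beta$, to $(p,\bar x)$. Then append to $\bar b$ arbitrary branches through
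the pieces $R_\beta[y_i]$.
\end{proof}

\begin{lem}\label{thread}
Consider a tower of limit length $\lambda<\kappa$, and let $\alpha<\lambda$.
\begin{enumerate}
\item If $(G_\alpha,\bar b)$ is a position, then $G_\alpha$ lies on a thread along
which every $(G_\beta,\bar b)$ is a position.
\item Fix a thread, $\nu<\omega_1$, and a forest $R\in V^*$ with
$R\cap T_\nu\subseteq R_\alpha$. There is a forest $R'$ which agrees with $R$ on
levels $\le\nu$, is included in $R_\alpha$ on levels $\ge\nu$, and is such that
$R'\setminus R_\beta$ has bounded height for every $\beta<\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
In $V^*$ fix $\alpha=\beta_0<\beta_1<\cdots$ cofinal in $\lambda$.

For (1) it is enough to pass from $\alpha$ to one $\beta>\alpha$, and then repeat. If
this is impossible for $(G_\alpha,\bar b)$, it is impossible throughout a
neighborhood $(p,\bar x)$. But for any generic $G_\beta$ containing $p$, (a) gives
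branches through the pieces $R_\alpha[x_i]$ which are eventually in $R_\beta$. This
is a contradiction.

For (2), use (a) and the preservation of $\omega_1$ to choose
$\nu=\nu_0<\nu_1<\cdots$ cofinal in $\omega_1$ so that each piece of $R_{\beta_n}$
with root on level $\nu_n$ includes a piece of $R_{\beta_{n+1}}$ with root on level
$\nu_{n+1}$. Then each $x\in R\cap T_\nu$ lies on a branch which, for every $n$, is
in $R_{\beta_n}$ from level $\nu_n$ on. Above level $\nu$, let $R'$ be the union of
these branches.
\end{proof}

We use two kinds of successor steps. To add a stage $\beta+1$ to a tower, it suffices
to verify (a) and (b) for the pair $\beta,\beta+1$. Indeed (a) is transitive, and (b)
for $\alpha<\beta$ follows by first applying Lemma \ref{reflect} to the statement
``$U$ contains $(G,\bar b)$ for some $G\supseteq G_\beta$''.

Call a poset \emph{admissible} for a free forest $R$ if it is proper and forces that
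$R$ remains free.

\begin{lem}\label{stepone}
Suppose a tower has last stage $\beta$, and $\dot Q\in V_\kappa$ is forced to be
admissible for $\dot R_\beta$. Then $(P_\beta*\dot Q,\dot R_\beta)$ extends the tower.
\end{lem}

\begin{proof}
Clause (a) is trivial. For (b), if $U=((p,\dot q),\bar x)$, extend $G_\beta$ by a
generic filter containing an $M[G_\beta]$-generic condition below $q$.
\end{proof}

The second kind of step produces two forests from one. The way freeness is used to
find lower bounds is familiar from forcing over a free Suslin tree; compare
\cite{Kr2,KS}.

\begin{defn}
For a free forest $R$, the poset $\mathcal D(R)$ consists of all
$s=(\gamma_s,s^0,s^1)$ such that $\gamma_s<\omega_1$ and $s^0,s^1$ are disjoint
subsets of $R\cap T_{\le\gamma_s}$ all of whose pieces meet $T_{\gamma_s}$. It is
ordered by end extension. Nodes of $s^i$ have \emph{color} $i$, and colored nodes of
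height $\gamma_s$ are \emph{top nodes}. We write $R^i$ for the union of the sets
$s^i$ over the generic filter.
\end{defn}

\begin{lem}\label{steptwo}
$\mathcal D(R)$ is proper and forces that $R^0,R^1$ are forests such that:
\begin{enumerate}
\item every piece of $R$ includes pieces of both $R^0$ and $R^1$;
\item if $\bar x^\frown\bar y$ is a nonempty tuple with $\bar x$ from $R^0$ and
$\bar y$ from $R^1$, then the levelwise product of $R^0[\bar x]$ and $R^1[\bar y]$ is
Suslin.
\end{enumerate}
If a tower has last stage $\beta$, then
$(P_\beta*\mathcal D(\dot R_\beta),\dot R^0)$ extends it.
\end{lem}

\begin{proof}
Work in the model $W$ where $\mathcal D(R)$ is defined. A condition can be extended
to any greater height by continuing each top node $x$, in its own color, along one or
more paths in $R[x]$. Any other node of $R$ on the new top level may receive either
color. As the pieces of $R$ are splitting, density gives (1) and shows that
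$R^0,R^1$ are forests with splitting pieces.

Let $\bar x$ be a tuple of top nodes of $s$. Say that $s'\le s$ \emph{follows}
$\bar z\in R[\bar x]$, of height at least $\gamma_{s'}$, if $s'$ gives the color of
$x_i$ to all nodes from $x_i$ to $z_i\rest\gamma_{s'}$, for each $i$. Consider the
pairs $(s',\bar z)$ such that $s'$ follows $\bar z$ and $\bar z$ has height
$\gamma_{s'}$. They are dense in the iteration of $\mathcal D(R)$ below $s$ with the
product of the generic pieces at $\bar x$. Given such a pair, any extension of
$\bar z$ in $R[\bar x]$ is followed by an extension of $s'$. Hence:
\begin{itemize}
\item[$(*)$] the second coordinates of a dense set of such pairs form a dense subset
of $R[\bar x]$.
\end{itemize}

Let $N$ be a countable elementary submodel containing $R$ and $s$, and let
$\delta=N\cap\omega_1$. Let $Y\subseteq R\cap T_\delta$ be finite. Let
$F_0\subseteq T_\delta$ be a finite set whose members lie in the $R$-pieces of
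distinct top nodes of $s$ of color $0$. We build $s=s_0\ge s_1\ge\cdots$ in $N$ and
finite sets $F_0\subseteq F_1\subseteq\cdots\subseteq T_\delta$. The members of $F_k$
will lie in the $R$-pieces of distinct top nodes of $s_k$, and $s_{k+1}$ will follow
$F_k$.

In a Suslin tree belonging to $N$, each node of height $\delta$ is above an element
of $D\cap N$, for every dense $D\in N$. So by $(*)$ we can do any of the following at
step $k$, while following $F_k$.
\begin{itemize}
\item Enter a given dense open subset of $\mathcal D(R)$ from $N$.
\item Given a name $\dot I\in N$ for a dense open subset of a product as in (2), and
a tuple from $F_k$ whose restriction to $\gamma_{s_k}$ is put in that product by
$s_k$, force a predecessor of the tuple into $\dot I$.
\item Given a colored node $z$, make its piece have more than $|F_k\cup Y|$ top
nodes. Choose one which is below no member of $F_k\cup Y$, and add to $F_k$ a node of
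height $\delta$ from its $R$-piece.
\end{itemize}
Arrange that all these tasks are carried out. Define $s^*$ by adding level $\delta$
to the union of the $s_k$. Members of $\bigcup_kF_k$ get the colors in which they
were followed, and members of $Y$ get color $0$. Then $s^*$ is an $N$-generic
condition. If $Y=\emptyset$, it forces that each $\dot I$ as above includes level
$\delta$ of its product. This proves properness and (2).

It remains to check (b). Here $W=V[G_\beta]$, $N=M[G_\beta]$ and
$U=((p,\dot s),\bar x)$. Since $s$ forces $\bar x$ into $R^0$, we may first extend it
in $N$ to the height of $\bar x$, if it is shorter. The hypothesis of (b) then
implies that $s^0$ contains each $b_i$ from $x_i$ up to level $\gamma_s$. Construct
$s^*$ with $F_0=\{b_i(\delta):i<|\bar b|\}$ and $Y=\{b(\delta):b\in B\}$. Extend it,
giving color $0$ to the branches from $\bar b$ and $B$, to a level where the distinct
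ones have separated. These branches are $W$-generic for a product of $R$. By $(*)$ we
can meet the dense sets of $W$ one at a time, in $V^*$, while following them. The
resulting filter is as required.
\end{proof}

At a limit stage the earlier forests must have a large common part. We arrange this
by adding the new forest together with the thread.

\begin{defn}
Consider a tower of limit length $\lambda<\kappa$. A \emph{$\lambda$-system} is a
triple $(\bar G,R,\tau)\in V^*$ such that $\bar G$ is a thread, $R$ is a possibly
empty forest, $\tau:\lambda\to\omega_1$, and every node of $R$ of height at least
$\tau(\alpha)$ is in $R_\alpha$. \emph{Formulas} are built in $V$, by negation and
countable conjunction, from the atomic formulas
\[p\in G_\alpha,\qquad x\in R,\qquad \tau(\alpha)=\nu,\]
where $\alpha<\lambda$, $p\in P_\alpha$, $x\in T$ and $\nu<\omega_1$. The poset
$L_\lambda$ consists of the formulas true in some $\lambda$-system. We put
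$\psi\le\varphi$ if $\psi$ implies $\varphi$ in all $\lambda$-systems.
\end{defn}

Note that $L_\lambda\in V_\kappa$. Every generic $G_\alpha$ lies on a thread, and
every thread belongs to a system. So sending $p$ to the formula $p\in G_\alpha$
embeds $P_\alpha$ completely in $L_\lambda$.

A generic $\Gamma\subseteq L_\lambda$ assigns truth values to the atomic formulas. By
induction, a formula is true under this assignment exactly when it is in $\Gamma$.
For a conjunction, one uses that densely many conditions imply either it or the
negation of a conjunct. The same induction applies to an $M$-generic filter on
$L_\lambda\cap M$ and the formulas in $M$. Being a system amounts to a list of
requirements of the form ``some formula in $\Delta$ is true'', with $\Delta\in V$,
and for each of them $\Delta\cap L_\lambda$ is predense. Thus $\Gamma$ describes a
system. We call this system \emph{generic} and identify it with $\Gamma$. Let
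$\dot R_\lambda$ name its forest.

Let $(G_\alpha,\bar b)$ be a position and $\bar x$ a tuple lying on $\bar b$. A
formula is \emph{good} for $(G_\alpha,\bar b,\bar x)$ if it is true in a system whose
thread contains $G_\alpha$ and in which $\bar b$ runs through $R[\bar x]$. Such a
system is a \emph{witness}.

\begin{lem}\label{witness}
If $\varphi$ is good for $(G_\alpha,\bar b,\bar x)$, then it has a generic witness
$\Gamma$ such that $\bar b$ is $V[\Gamma]$-generic for $R[\bar x]$.
\end{lem}

\begin{proof}
The pairs $(\psi,\bar z)$ such that $\psi\in L_\lambda$ implies $\bar z\in R[\bar x]$
are dense in $L_\lambda*\dot R_\lambda[\bar x]$, below the formula saying that
$\bar x$ is from $R$. Call such a pair good if $\psi$ is good and $\bar z$ lies on
$\bar b$. It suffices to extend any good pair to a good pair in a given dense set
$D\in V$. For then a sequence of good pairs in $V^*$ meets all these dense sets, and
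the generic object it determines agrees with $G_\alpha$ and $\bar b$.

Suppose that the good pair $(\psi,\bar z)$ has no good extension in $D$. Fix a
witness for $\psi$, and let $\nu$ be its value of $\tau(\alpha)$. By Fact
\ref{nbhd}, $(G_\alpha,\bar b)$ has a neighborhood $(p,\bar y)$, with $\bar y$ above
$\bar z$ and above level $\nu$, throughout which there is no good extension of
$(\psi,\bar z)$ in $D$. Let $\psi'$ be the conjunction of $\psi$, $p\in G_\alpha$,
$\tau(\alpha)=\nu$ and $\bar y\in R[\bar x]$. It holds in the witness. Extend
$(\psi',\bar y)$ to some $(\chi,\bar w)\in D$. Take a system $(\bar G',R',\tau')$
satisfying $\chi$, and branches $\bar b'$ running through $R'[\bar w]$. Then
$(G'_\alpha,\bar b')$ lies in $(p,\bar y)$ and $(\chi,\bar w)$ is good for it, a
contradiction.
\end{proof}

From now on, all towers have $(L_\lambda,\dot R_\lambda)$ at each of their limit
stages $\lambda$. For a suitable $M$ containing a tower of limit length $\lambda$,
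the following assertions are expressed by formulas, since $M$ and $T_\delta$ are
countable in $V$.
\begin{itemize}
\item[$\pi_M$:] Every dense subset of $L_\lambda$ in $M$ has a true member in $M$.
\item[$\sigma_M$:] Suppose that $\bar u\in M$ is a nonempty tuple, and $\dot I\in M$
is forced to be dense open in $\dot R_\lambda[\bar u]$ whenever $\bar u$ is from
$\dot R_\lambda$. Then for every $\bar t\in R[\bar u]$ of height $\delta$, some true
formula in $M$ forces a predecessor of $\bar t$ into $\dot I$.
\end{itemize}

\begin{lem}\label{fusion}
Let $M$ be suitable and contain a tower of limit length $\lambda<\kappa$ and an
ordinal $\alpha<\lambda$. Suppose that $(G_\alpha,\bar b,B)$ is an $M$-position,
$\varphi,\bar x\in M$, and $\varphi$ is good for $(G_\alpha,\bar b,\bar x)$. Then
$\varphi\wedge\pi_M$ has a generic witness whose forest contains the members of $B$
from level $\delta$ on. If $B=\emptyset$, the witness can be taken to satisfy
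$\sigma_M$ as well.
\end{lem}

\begin{proof}
Let $\lambda'=\sup(M\cap\lambda)$, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be
cofinal in $M\cap\lambda$. Starting with the given objects, we construct
$M$-positions $(G_{\alpha_n},\bar b_n,B)$ and $\varphi_n,\bar x_n\in M$ such that
$\varphi_n$ is good for $(G_{\alpha_n},\bar b_n,\bar x_n)$. The filters increase,
$\bar b_{n+1}$ end extends $\bar b_n$, and $\bar x_{n+1}$ is higher than $\bar x_n$.
Also $\varphi_{n+1}\le\varphi_n$, and $\varphi_{n+1}$ implies that the branches
$\bar b_n$ stay in $R$ from $\bar x_n$ to the level of $\bar x_{n+1}$.

At step $n$ we are handed a dense open $D\in M$ and a node $z\in T\cap M$. We may
also be handed $\bar u,\dot I$ as in $\sigma_M$, together with a sequence $\bar c$ of
$|\bar u|$ distinct branches from $\bar b_n$. We require:
\begin{enumerate}
\item $\varphi_{n+1}\in D$;
\item either $\varphi_{n+1}$ implies $z\notin R$, or there is a node $x$ of
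$\bar x_{n+1}$ such that $\varphi_{n+1}$ implies $x\in R[z]$;
\item the tuple $\bar w$ of nodes of $\bar x_{n+1}$ on $\bar c$ is higher than
$\bar u$, and $\varphi_{n+1}$ either implies $\bar w\notin R[\bar u]$ or forces
$\bar w\in\dot I$.
\end{enumerate}
To achieve this, take a witness $\Gamma$ for $\varphi_n$ from Lemma \ref{witness}. If
$z$ is in its forest $R$, choose a branch through $R[z]$ and append it to
$\bar b_n$, unless it is already listed. If $\bar c$ runs through $R[\bar u]$, then
by genericity it meets $I$. So a high enough $\bar x_{n+1}$ and a strong enough
$\varphi_{n+1}\in\Gamma$ satisfy the requirements. Moreover $\varphi_{n+1}$ is good
for the resulting position at stage $\alpha_{n+1}$ and $\bar x_{n+1}$. Lemma
\ref{reflect}, with $a=(\varphi_{n+1},\bar x_{n+1})$, now yields such objects in $M$
together with an $M$-position. We arrange that every task is eventually handled.

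The $G_{\alpha_n}$ determine a thread of length $\lambda'$. The $\varphi_n$ generate
an $M$-generic filter on $L_\lambda\cap M$. Use this filter to define $R$ below level
$\delta$, and to define $\tau$ on $M\cap\lambda$. From level $\delta$ on, let $R$ be
the union of the branches in $B$ and in the $\bar b_n$. Since every $\varphi_m$ is
good, $\bar b_n$ runs through $R[\bar x_n]$ for each $n$. By (2), $R$ is a forest.

Let $\beta\in M\cap\lambda$, and let $z\in R$ have height at least $\tau(\beta)$. We
check that $z\in R_\beta$. If $z$ is below level $\delta$, then for large $n$ the
formula $\varphi_n$ implies $z\in R$, decides $\tau(\beta)$, and has a witness
containing $G_\beta$. So $z\in R_\beta$. Otherwise $z\in R_{\alpha_n}$ for large $n$,
by the definition of an $M$-position. The countable set
$R_{\alpha_n}\setminus R_\beta$ belongs to $M[G_{\alpha_n}]$, so it lies below level
$\delta$, and again $z\in R_\beta$. By (a), $R\setminus R_\beta$ is now bounded for
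all $\beta<\lambda'$. Hence $\tau$ can be extended to give a $\lambda'$-system.

Formulas in $M$ mention only indices below $\lambda'$, and our system agrees with the
$M$-generic filter on the atomic ones. So it satisfies all $\varphi_n$, and hence
$\pi_M$. If $B=\emptyset$, it satisfies $\sigma_M$ by (3).

Let $\bar d$ list the branches from $\bar b$ and $B$ without repetition, and let
$\mu>\delta$ be a level where they are distinct. Let $\chi$ be the conjunction of
$\varphi$, of $\pi_M$, of $\sigma_M$ if $B=\emptyset$, and of the formula saying that
up to level $\mu$ the forest contains $\bar b$ from $\bar x$ on and the members of
$B$ from $\delta$ on. We have shown that $\chi$ is good for
$(G_\alpha,\bar d,\bar d(\mu))$ in the sense of $L_{\lambda'}$.

It is also good in the sense of $L_\lambda$. Indeed, suppose $\lambda'<\lambda$. By
Lemma \ref{witness} there is a generic witness $G_{\lambda'}\subseteq L_{\lambda'}$,
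and $(G_{\lambda'},\bar d)$ is a position. Extend it to a thread by Lemma
\ref{thread}(1). Apply Lemma \ref{thread}(2) to the stage $\lambda'$, the forest
$R_{\lambda'}$ and the level $\mu$, and add to the result the branches $\bar d$ above
$\mu$. The forest obtained is included in $R_{\lambda'}$, agrees with it up to level
$\mu$, and is included in each $R_\beta$ above some level. So the function $\tau$ of
$G_{\lambda'}$ extends to $\lambda$, giving a witness for $\chi$.

A final application of Lemma \ref{witness} completes the proof.
\end{proof}

\begin{lem}\label{limit}
A tower of limit length $\lambda<\kappa$ is extended by $(L_\lambda,\dot R_\lambda)$.
\end{lem}

\begin{proof}
Let $\varphi\in L_\lambda$. In each argument below, $M$ is a suitable model
containing the tower, $\varphi$, and the relevant $x$ and $\alpha$.

Lemma \ref{fusion}, applied to $(G_0,\emptyset,\emptyset)$, shows that
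$\varphi\wedge\pi_M\wedge\sigma_M$ is a condition. Hence $L_\lambda$ is proper and
forces that all products of $R_\lambda$ are ccc.

Suppose $\varphi$ implies $x\in R$. Then $\varphi$ is good for $(G_0,b,x)$, for some
branch $b$. Let $b'$ be a branch of $T$ which separates from $b$ above level
$\delta$. Lemma \ref{fusion}, applied to $(G_0,b,\{b'\})$, gives a generic system
satisfying $\varphi$ in which $R[x]$ is not a chain. So all pieces are forced to be
splitting, and the nontrivial products are forced to be Suslin.

Suppose $\varphi$ forces $x\in R_\alpha$. By Lemma \ref{reflect} there is an
$M$-generic $G_\alpha$ such that $\varphi$ is good for
$(G_\alpha,\emptyset,\emptyset)$. Let $b$ be a branch through $R_\alpha[x]$, and
apply Lemma \ref{fusion} to $(G_\alpha,\emptyset,\{b\})$. In the resulting generic
system, $R[y]\subseteq R_\alpha[x]$ for any $y\in b$ above the levels $\delta$ and
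$\tau(\alpha)$. This proves the second half of (a), and shows that $R_\lambda$ is
nonempty. The first half of (a) is witnessed by $\tau$. Clause (b) is contained in
Lemma \ref{fusion}.
\end{proof}

\begin{lem}\label{cc}
The direct limit $P_\kappa$ of a tower of length $\kappa$ has the $\kappa$-c.c.
Consequently each subset of $\omega_1$ in its extension appears at some stage, and
$\omega_1$ is preserved.
\end{lem}

\begin{proof}
Let $\lambda<\kappa$ have uncountable cofinality, and let $\varphi\in L_\lambda$.
Choose $\alpha<\lambda$ above the countable set $J$ of indices mentioned in
$\varphi$. By Fact \ref{nbhd} there is $p\in P_\alpha$ such that $\varphi$ is good
for $(G_\alpha,\emptyset,\emptyset)$ whenever $p\in G_\alpha$.

Let $\bar G$ be any thread containing $p$, and let $(\bar G',R,\tau)$ satisfy
$\varphi$, with $G'_\alpha=G_\alpha$. Choose $\nu\geq\tau(\alpha)$ above all nodes
mentioned in $\varphi$ and above $R_\alpha\setminus R_\beta$ for all $\beta\in J$.
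This is possible since $V[G_\alpha]$ preserves $\omega_1$. Apply Lemma
\ref{thread}(2) to $\bar G$, $\nu$ and $R$. The values $\tau\rest J$ remain valid for
$R'$, so $\bar G$ and $R'$ belong to a system satisfying $\varphi$. Thus every
extension of $p$ in $\bigcup_{\beta<\lambda}P_\beta$ is compatible with $\varphi$.

It follows that $\bigcup_{\beta<\lambda}P_\beta$ is a complete suborder of
$P_\kappa$. Given $q_\lambda\in P_\kappa$ for each such $\lambda$, choose a reduction
of $q_\lambda$ to this suborder. By pressing down, stationarily many of the
reductions are the same $p$. Take $\lambda<\lambda'$ in this stationary set with
$q_\lambda\in\bigcup_{\beta<\lambda'}P_\beta$. A common extension of $p$ and
$q_\lambda$ in that union is compatible with $q_{\lambda'}$.
\end{proof}

\section{Isomorphic Kurepa Trees}\label{iso}

We now return to the usual conventions about forcing. The following poset is a
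version of the one introduced in \cite{AS} for Aronszajn trees.

\begin{defn}
Let $X,Y$ be pruned splitting $\omega_1$-trees. Fix a club $C$ of limit ordinals such
that in $X\rest C$ and $Y\rest C$ the first level is infinite and every node has
infinitely many immediate successors. The poset $\mathcal Q(X,Y)$ consists of all
$p=(A_p,h_p,f_p)$ such that:
\begin{enumerate}
\item $A_p\subseteq C$ is finite and contains $\min C$;
\item $h_p:A_p\to\omega_1$, $h_p(\nu)\geq\nu$, and $h_p(\nu)<\nu'$ for $\nu<\nu'$ in
$A_p$;
\item $f_p$ is a finite level preserving partial injection from $X\rest A_p$ to
$Y\rest A_p$;
\item if $(x,y)\in f_p$ and $\nu\in A_p$ is below the height of $x$, then
$(x\rest\nu,y\rest\nu)\in f_p$.
\end{enumerate}
We put $q\le p$ if $A_q\supseteq A_p$, $f_q\supseteq f_p$, and $h_q\ge h_p$ on $A_p$.
\end{defn}

Working up through the levels in $A_p$, one can add any node on these levels to the
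domain or the range of $f_p$. One can also add arbitrarily high levels to $A_p$. If
$\mu>\min C$ is not in $A_p$, increasing one value of $h_p$ puts $\mu$ in an interval
$(\nu,h_p(\nu)]$. So the generic filter gives a club $E=\bigcup A_p$ and an
isomorphism $f=\bigcup f_p$ from $X\rest E$ onto $Y\rest E$.

The next lemma is a form of the ultrafilter argument of \cite{BMR}.

\begin{lem}\label{avoid}
Let $N\prec H_\theta$ be countable and contain an $\omega_1$-tree $S$ and a family
$\mathcal Z$ of finite subsets of levels of $S$. Suppose that $Z\in\mathcal Z$ lies
on level $\delta=N\cap\omega_1$, and that no member of $Z$ is on a branch belonging
to $N$. Then there is $Z'\in\mathcal Z\cap N$ none of whose members is below a member
of $Z$.
\end{lem}

\begin{proof}
Suppose not, and let $n=|Z|$. Consider the $n$-sequences $\bar y$ of nodes of a
common height such that every element of $\mathcal Z$ on a lower level has a member
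below some $y_i$. They form a downward closed set, which belongs to $N$ and meets
level $\delta$. So $N$ contains a sequence
$\langle\bar y^\mu:\mu<\omega_1\rangle$ of them, with $\bar y^\mu$ of height $\mu$.
Let $\mathcal U\in N$ be a uniform ultrafilter on $\omega_1$. Let $c_i$ be the set of
nodes which are below $y^\mu_i$ for $\mathcal U$-almost all $\mu$. This is a downward
closed chain in $N$. Since $Z\in\mathcal Z$, some $c_i$ meets $Z$. By elementarity
this $c_i$ is a branch, a contradiction.
\end{proof}

For Aronszajn trees, the properness in the next lemma is due to \cite{AS}, and
preservation of Suslin trees was studied by Krueger \cite{Kr1}. The case we mainly
need is the first, in which nothing is assumed about the branches of $X$ or about how
$X$ is related to $Y$.

\begin{lem}\label{proper}
Suppose that $Y$ is a free Suslin tree, or that $X$ and $Y$ are both Aronszajn. Then
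$\mathcal Q(X,Y)$ is proper. If $K$ is a Suslin tree and the hypothesis still holds
after forcing with $K$, then $\mathcal Q(X,Y)$ forces that $K$ is Suslin.
\end{lem}

\begin{proof}
Let $M\prec H_\theta$ be countable with $X,Y,C\in M$, and let
$\delta=M\cap\omega_1$. We show that every $p$ with $\delta\in A_p$ is $M$-generic.
Let $D\in M$ be dense open. We may assume $p\in D$, and must find $r\in D\cap M$
compatible with $p$. It is enough to find $r$ in a forcing extension.

Let $\eta=\max A_p$ and $F=\dom(f_p)\cap X_\delta$. Choose $\nu_0<\delta$ above
$A_p\cap\delta$ so that restriction to level $\nu_0$ is injective on $F$ and on
$f_p[F]$. We define distinct $t_1,t_2,\ldots\in F$, branches $c_i$ of $X$, and
branches $b_i$ of $Y$. Suppose that they are defined for $i\le k$. If no other node
of $F$ is on a branch in $M[b_1,\ldots,b_k]$, stop. Otherwise let $t_{k+1}$ and
$c_{k+1}$ be such a node and branch. Extend $p$, changing only $f_p$ above level
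$\delta$, so that $c_{k+1}(\eta)\in\dom(f_p)$. Then force a branch $b_{k+1}$ through
$f_p(c_{k+1}(\eta))$.

If $X$ is Aronszajn the process stops at once. If $Y$ is free, then
$(b_1,\ldots,b_k)$ is generic for the product of the cones above the nodes
$f_p(t_i)\rest\nu_0$, which is a Suslin tree in $M$. Say the process stops after $m$
steps, and let $N=M[b_1,\ldots,b_m]$. Then $N$ is an elementary submodel in the
extension, and its ground model elements are those of $M$. Let
$F'=F\setminus\{t_1,\ldots,t_m\}$. No node of $F'$ is on a branch in $N$. The same
holds for $f_p(t)$ when $t\in F'$, because the cone above $f_p(t)\rest\nu_0$ still
has no branch.

Consider the pairs $(r,\mu)$ such that $r\in D$, $\mu\in A_r$, $\mu>\nu_0$, and:
\begin{itemize}
\item $A_r\cap\mu=A_p\cap\delta$, and $h_r,f_r$ agree with $h_p,f_p$ on these levels;
\item $f_r(c_i(\nu))=b_i(\nu)$ for all $\nu\in A_r$ and $i\le m$.
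\end{itemize}
The set of these pairs is in $N$, and it contains $(p,\delta)$. Let $Z_{r,\mu}$
consist of the nodes of height $\mu$ in $\dom(f_r)$ and $\ran(f_r)$ other than the
$c_i(\mu)$ and $b_i(\mu)$, viewed in the disjoint sum of $X$ and $Y$. By Lemma
\ref{avoid} there is such a pair $(r,\mu)\in N$ for which no node of $Z_{r,\mu}$ is
below a node of $Z_{p,\delta}$. Then $r\in M$. Put
\[f=f_r\cup f_p\cup\{(t\rest\nu,f_p(t)\rest\nu):t\in F,\ \nu\in A_r\}.\]
A pair in the last set is already in $f_r$ if $t\notin F'$ or $\nu<\mu$. The
remaining pairs form an injection whose domain and range are disjoint from those of
$f_r\cup f_p$. So $(A_r\cup A_p,h_r\cup h_p,f)$ extends both $r$ and $p$.

For the last assertion, let $M$ also contain $K$ and a name $\dot I$ for a maximal
antichain of $K$. Let $\delta\in A_p$ and $t\in K_\delta$, and let $b$ be a generic
branch through $t$. The conditions which force some particular node of $b$ into
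$\dot I$ form a dense set in $M[b]$. By the first part, applied in the extension by
$b$, the condition $p$ is $M[b]$-generic. So $p$ forces that $\dot I$ has an element
below $t$. As $t$ was arbitrary, $p$ forces that $\dot I$ is countable.
\end{proof}

\begin{defn}
A subtree $X$ of $S\rest C$ is \emph{closed} if, for each limit point $\delta$ of
$C$, it contains every node of $S_\delta$ whose predecessors in $S\rest C$ are all in
$X$. It is \emph{thin} if it is closed and its complement is dense in $S\rest C$. A
club embedding is \emph{thin} if its range is thin.
\end{defn}

In a pruned tree, a thin subtree remains thin when the club is shrunk.

\begin{lem}\label{thin}
Suppose that a free Suslin tree $Y$ club embeds in an $\omega_1$-tree $S$, and let
$X$ be any $\omega_1$-tree. Then a poset of the form $\mathcal Q(X',Y)$ adds a thin
embedding of $X$ in $S$.
\end{lem}

\begin{proof}
Form $X'$ by attaching $\omega$ new copies of a pruned splitting $\omega_1$-tree
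immediately above each node of $X$. Then $X$ is thin in $X'$. Choose the club $C$ so
that there is an embedding $g:Y\rest C\to S\rest C$. Let
$f:X'\rest E\to Y\rest E$ be the generic isomorphism. The complement of
$gf[X\rest E]$ is dense, so we need only show that this subtree is closed.

Suppose $p$ forces that $\delta\in A_p$ is a limit point of $E$ and that all
predecessors of $s\in S_\delta$ in $S\rest E$ are in $gf[X\rest E]$. Then the nodes
$y_\nu=g^{-1}(s\rest\nu)$, for $\nu\in C\cap\delta$, exist and form a chain. If it
has an upper bound $y\in Y_\delta$, then $g(y)=s$. In that case $p$ forces
$f^{-1}(y)\in X$, because $X$ is closed in $X'$, and we are done.

Suppose there is no upper bound. Let $\nu_0=\max(A_p\cap\delta)$, and assume as we
may that $y_{\nu_0}\in\ran(f_p)$. Choose $\nu\in C\cap\delta$ above $h_p(\nu_0)$ so
that restriction to $\nu$ is injective on the nodes of height $\delta$ in $\dom(f_p)$
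and on those in $\ran(f_p)$, and so that $y_\nu$ is below none of the latter. Add
$\nu$ to $A_p$, and add to $f_p$ the restrictions of its pairs to level $\nu$. The
node $y_\nu$ is still unused, so we can give it a preimage outside $X$ above
$f_p^{-1}(y_{\nu_0})$. This contradicts the choice of $p$.
\end{proof}

Let $W$ be the model at some stage of a tower, and $R$ its forest. A \emph{round}
consists of three successor steps: a poset admissible for $R$, then $\mathcal D(R)$,
and then a poset admissible for $R^0$. We note three sources of admissible posets.
\begin{itemize}
\item Every $\sigma$-closed poset is admissible.
\item A poset is admissible for $R$ if it is ccc after forcing with any product of
$R$, including the empty one.
\item By Lemma \ref{steptwo}(2), each product $R^1[\bar y]$ is admissible for $R^0$.
\end{itemize}
By Lemma \ref{steptwo}(1), any product $R[\bar x]$ includes a product $R^1[\bar y]$.
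So a round can add a $W$-generic branch through any given product of $R$.

The first case in the proof of (1) below uses Baumgartner's method of preventing new
branches \cite{Ba}.

\begin{lem}\label{round}
Let $S,X\in W$ be $\omega_1$-trees.
\begin{enumerate}
\item There is a round which either adds a thin embedding of $X$ in $S$, or ensures
that $S$ has at most $\aleph_1$ branches in every further extension preserving
$\omega_1$.
\item If every node of $S$ is on uncountably many branches, then some round adds a
dense special subset of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be $W$-generic for $\Col(\omega_1,2^{\omega_1})$. If $\bar b$ is
$W[H]$-generic for a product of $R$, then the collapse is $\sigma$-closed in
$W[\bar b]$. So all branches of $S$ in $W[H][\bar b]$ are in $W[\bar b]$. Hence the
poset specializing a set $D\subseteq S$ is admissible in $W[H]$, provided that
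$D\cap c$ is countable for all such $\bar b$ and all branches $c\in W[\bar b]$.

We prove (2) first. In $W$ choose distinct branches $c_i$, $i<\omega_1$, so that each
node lies on uncountably many of them. In $W[H]$ list the clubs of $W$ as $C_j$,
$j<\omega_1$, and choose $\nu_i>i$ in $\bigcap_{j\le i}C_j$. The set
$D=\{c_i(\nu_i):i<\omega_1\}$ is dense. Let $c\in W[\bar b]$ be a branch. For club
many $\nu$ we have $c_i(\nu)\ne c(\nu)$ for all $i<\nu$ with $c_i\neq c$. Since
$W[\bar b]$ is a ccc extension, this club includes some $C_j$. Thus $D\cap c$ is
countable, and we can specialize $D$.

For (1), suppose first that no product of $R$ adds a branch to $S$ over $W$. In
$W[H]$ list the branches of $S$ as $c_i$, without repetition and in order type at
most $\omega_1$. Choose $z_i\in c_i\setminus\bigcup_{j<i}c_j$. The sets
$e_i=\{z\in c_i:z>z_i\}$ are pairwise disjoint. The set $D=S\setminus\bigcup_ie_i$
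contains every $z_i$ and meets each $c_i$ in a countable set. So we can specialize
$D$. In a further extension preserving $\omega_1$, any branch $c$ avoids $D$ from
some level $\nu$ on. For $\mu\ge\nu$, the node $c(\mu)$ is then in some $e_i$ with
$z_i$ below level $\nu$. This $e_i$ contains $c(\nu)$, so $i$ does not depend on
$\mu$. Hence $c=c_i$.

Otherwise some product $R[x_1,\ldots,x_n]$ forces that $S$ has a new branch. Take
$n$ least. Force with $\mathcal D(R)$, choose $R^1[\bar y]\subseteq R[\bar x]$, and
add a generic $\bar b$ for $R^1[y_1,\ldots,y_{n-1}]$. By minimality $S$ has no new
branches in $W[\bar b]$. So in that model $Z=R[x_n]$ is a free Suslin tree with a
name $\dot c$ for a new branch of $S$.

As $Z$ is ccc, for club many limit $\nu$ each $z\in Z_\nu$ decides $\dot c$ below
$\nu$, and therefore decides $\dot c(\nu)$. Mutually generic interpretations of
$\dot c$ are different, and the product of two disjoint cones of $Z$ is ccc. So for
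each two such cones there is a countable bound on the level where the interpretations
separate. On a smaller club, therefore, distinct nodes of $Z_\nu$ decide
$\dot c(\nu)$ differently. Thus $Z$ club embeds in $S$, and so does $Y=R^1[y_n]$.

By Lemma \ref{steptwo}(2), in $W[R^0,R^1][\bar b]$ the forest $R^0$ is free, and $Y$
is a free Suslin tree which remains so after forcing with any product of $R^0$. By
Lemma \ref{proper}, the poset given by Lemma \ref{thin} is admissible for $R^0$. The
forcing which added $\bar b$, followed by this poset, is the third step of the round.
\end{proof}

The passage from embeddings to isomorphisms needs no forcing. It is a back and forth
argument, modeled on the extension of homeomorphisms between closed nowhere dense
sets in \cite{KR}.

\begin{lem}\label{back}
Let $S,S'$ be pruned splitting $\omega_1$-trees with dense special subsets. Suppose
that for each $y\in S'$ there is a thin embedding
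$e_y:S\rest C_y\to S'\rest C_y$ all of whose values are above $y$, and that the same
holds with $S$ and $S'$ interchanged. Then $S$ and $S'$ are club isomorphic.
\end{lem}

\begin{proof}
Cover a dense subset of $S$ by maximal antichains $D_n$, $n<\omega$. The nodes which
are not strictly above an element of $D_n$ form a thin subtree, and these subtrees
cover $S$. Likewise $S'$ is a countable union of thin subtrees.

An \emph{approximation} is an isomorphism $f:X\to X'$ between thin subtrees of
$S\rest C$ and $S'\rest C$, for some club $C$. We show that for such an $f$ and a
thin $U\subseteq S$, there are a club $E\subseteq C$ and an approximation $f'$ with
domain $(X\cup U)\rest E$ which agrees with $f$ on $X\rest E$. This suffices: start
with the empty map, alternate between the two trees for $\omega$ steps, and intersect
the clubs.

Choose $E\subseteq C$ so that every $\nu\in E$ has the following two properties.
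First, $\nu\in C_y$ for all $y\in S'_{<\nu}$. Second, above each node of
$S'_{<\nu}$ there is an infinite antichain of nodes of $(S'\rest C)\setminus X'$ of
height less than $\nu$. We take $\min E>0$.

Let $x$ be a minimal node of $(U\setminus X)\rest E$, of height $\nu$. Since $X$ is
closed, either $\nu=\min E$ or $x$ has an immediate predecessor $x^-$ in $S\rest E$,
which is in $X$. Choose $y(x)\in(S'\rest C)\setminus X'$ of height less than $\nu$,
and above $f(x^-)$ in the second case. Do this so that distinct nodes $x$ with the
same $x^-$, or on level $\min E$, get incomparable $y(x)$. For $u\geq x$ in
$U\rest E$ put $f'(u)=e_{y(x)}(u)$.

The nodes $f'(x)$ are distinct minimal nodes of $(S'\rest E)\setminus X'$, so $f'$
is an isomorphism onto a subtree. Its domain is a union of two thin subtrees, so it
is thin. Its range consists of $X'\rest E$ together with, above each $f'(x)$, the
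image under $e_{y(x)}$ of the part of $U\rest E$ above $x$. The complement of the
range is dense, because $X'$ and the embeddings $e_y$ are thin.

Finally, suppose that a node $s$ at a limit point of $E$ has all its predecessors in
the range. If they are all in $X'$, then $s\in X'$. Otherwise $s$ is above some
$f'(x)$. Then $s=e_{y(x)}(u)$ for some $u>x$, since the range of $e_{y(x)}$ is
closed, and $u\in U$, since $U$ is closed. So the range of $f'$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be inaccessible. After adding a Cohen subset of $\omega_1$, we may fix a
free Suslin tree $T$. Using Lemmas \ref{stepone}, \ref{steptwo} and \ref{limit},
build a tower of length $\kappa$ whose successor steps are grouped into rounds. Since
$\kappa$ is inaccessible at each stage, all the posets below have names in
$V_\kappa$. The round beginning at stage $\alpha$ performs one of the following
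tasks.
\begin{itemize}
\item[(A)] Collapse $\alpha$ to size at most $\aleph_1$ by a $\sigma$-closed poset,
and add a new branch to $T$ by forcing with a piece of $R^1$.
\item[(B)] Given $\omega_1$-trees $S$ and $X$, apply Lemma \ref{round}(1).
\item[(C)] Given $S$, apply Lemma \ref{round}(2), if its hypothesis holds.
\item[(D)] Given a poset on $\omega_1$, force with it if it is ccc after every
product of $R_\alpha$. Otherwise add a generic for a product which forces that it has
an uncountable antichain.
\item[(E)] Given pruned Aronszajn trees $X$ and $Y$, force with $\mathcal Q(X,Y)$ if
both remain Aronszajn after every product of $R_\alpha$. This is admissible by Lemma
\ref{proper}. Otherwise add a generic for a product which forces a branch through one
of them.
\end{itemize}
By the usual bookkeeping, each task, with each choice of names from any stage for
structures on $\omega_1$, is considered cofinally often.

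Let $G\subseteq P_\kappa$ be generic. By Lemma \ref{cc} and (A), in $V[G]$ the
cardinal $\omega_1$ is preserved, $2^{\aleph_1}=\kappa=\aleph_2$, and $T$ is Kurepa.
Every structure on $\omega_1$ appears at some stage. If a poset is ccc in $V[G]$, or
two trees are Aronszajn in $V[G]$, then the second alternative in (D) or (E) was never
taken for them. This gives $\mathrm{MA}_{\aleph_1}$ and clause (3). Hence
$2^{\aleph_0}=\aleph_2$ and Martin's Axiom holds.

If $S$ is Kurepa in $V[G]$, then (B) must have added a thin embedding of each
$\omega_1$-tree in $S$. This gives (2). Now let $S$ and $S'$ be everywhere Kurepa.
Applying the same conclusion to the tree of nodes comparable with a given node, we
obtain the embeddings required in Lemma \ref{back}. By Lemma \ref{cc}, from some
stage on every node of $S$ and $S'$ lies on uncountably many branches. So (C) gave
both trees dense special subsets. By Lemma \ref{back} they are club isomorphic.
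\end{proof}

\section{A Least Kurepa Tree under GCH}\label{gch}

We recall what is needed from \cite{LR}. Let $T$ now be an everywhere Kurepa tree,
$\mathcal B(T)$ its set of branches, and $\Sigma\subseteq[\mathcal B(T)]^\omega$
stationary. A \emph{$\Sigma$-model} for a poset is a countable $M\prec H_\theta$
containing the poset, with $M\cap\mathcal B(T)\in\Sigma$. We regard the parameters in
the definition of a poset as part of it.

A poset is \emph{$\Sigma$-complete} if, for each $\Sigma$-model $M$, every
decreasing $M$-generic sequence $\langle p_n:n<\omega\rangle$ of conditions in $M$
has a lower bound. It has the \emph{$\Sigma$-cic} if such a sequence has a common
lower bound with $\langle h(p_n):n<\omega\rangle$ whenever $h$ is an isomorphism from
$M$ onto a $\Sigma$-model $N$, $h$ fixes $M\cap N$ pointwise, and
$(N\setminus M)\cap\omega_2$ lies above $\sup(M\cap\omega_2)$.

\begin{fact}\cite[Sections 2 and 3]{LR}\label{old}
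There is a model of $\GCH$ with an everywhere Kurepa tree $T$ without Aronszajn
subtrees and a stationary $\Sigma$, there called $\Omega(T)$, for which the following
hold.
\begin{enumerate}
\item If $M$ is a $\Sigma$-model containing $T$, then each node of $T$ of height
$M\cap\omega_1$ is on exactly one branch in $M$.
\item $\Sigma$-complete posets keep $\Sigma$ stationary. They add no countable
sequences of ordinals, no branches to $\omega_1$-trees, and no Aronszajn subtrees to
$T$.
\item A countable support iteration of $\Sigma$-complete posets with the
$\Sigma$-cic is $\Sigma$-complete and has the $\aleph_2$-c.c.
\item After such an iteration \textup{(1)} still holds, and each everywhere Kurepa
subtree of $T$ can be made club isomorphic to $T$ by a $\Sigma$-complete poset of
size $\aleph_2$ with the $\Sigma$-cic.
\end{enumerate}
\end{fact}

The poset below is a variant of the one behind (4). Once surjectivity is given up,
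the target need not be related to $T$, and injectivity on branches can be arranged in
advance.

\begin{lem}\label{into}
After an iteration as in Fact \ref{old}(3), let $K$ be any everywhere Kurepa tree.
There is a $\Sigma$-complete poset of size $\aleph_2$ with the $\Sigma$-cic which
adds a club embedding of $T$ in $K$.
\end{lem}

\begin{proof}
List $\mathcal B(T)$ without repetition as $b_\xi$, $\xi<\omega_2$. Choose pairwise
distinct branches $c_{\xi,y}$ of $K$ with $y\in c_{\xi,y}$, for $\xi<\omega_2$ and
$y\in K$. A condition is a pair $(f,\phi)$ such that:
\begin{itemize}
\item $f:T\rest A\to K\rest A$ is a level and order preserving injection, where
$A\subseteq\omega_1$ is closed and has a maximum $\alpha$;
\item $\phi$ is a countable partial function from $\omega_2$ to $K$, and
$f(b_\xi(\alpha))\in c_{\xi,\phi(\xi)}$ for all $\xi\in\dom(\phi)$.
\end{itemize}
A stronger condition end extends $A$ and extends $f$ and $\phi$.

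Any new $\xi$ can be added to $\dom(\phi)$, with value $f(b_\xi(\alpha))$. To raise
the height, take $\beta>\alpha$ so large that the $b_\xi(\beta)$ for
$\xi\in\dom(\phi)$ are distinct, the $c_{\xi,\phi(\xi)}(\beta)$ are distinct, and each
node of $K_\alpha$ has infinitely many other extensions in $K_\beta$. Send
$b_\xi(\beta)$ to $c_{\xi,\phi(\xi)}(\beta)$. For each $t\in T_\alpha$, send the
remaining nodes of $T_\beta$ above $t$ injectively to unused nodes above $f(t)$. So
the poset adds a club embedding.

Let $\langle(f_n,\phi_n):n<\omega\rangle$ be generic over a $\Sigma$-model $M$, and
let $\delta=M\cap\omega_1$. Then $\phi=\bigcup_n\phi_n$ has domain $M\cap\omega_2$.
Extend $\bigcup_nf_n$ to level $\delta$ by
$f(b_\xi(\delta))=c_{\xi,\phi(\xi)}(\delta)$. By Fact \ref{old}(1) this defines $f$
on all of $T_\delta$. It preserves the order, and it is injective since distinct
branches in $M$ separate below $\delta$. So $(f,\phi)$ is a lower bound.

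Let $h:M\to N$ be as in the definition of the $\Sigma$-cic. It fixes each $f_n$ and
all nodes below level $\delta$. Hence $b_{h(\xi)}(\delta)=b_\xi(\delta)$ and
$c_{h(\xi),y}(\delta)=c_{\xi,y}(\delta)$ for $\xi,y\in M$. The function
$\phi'=\bigcup_nh(\phi_n)$ satisfies $\phi'(h(\xi))=\phi(\xi)$, so it agrees with
$\phi$ on $M\cap N\cap\omega_2$. Thus $(f,\phi\cup\phi')$ is a common lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
Over the model of Fact \ref{old}, iterate the posets from Fact \ref{old}(4) and Lemma
\ref{into} with countable support for $\omega_2$ steps. The iteration adds no
countable sequences and has the $\aleph_2$-c.c., and its iterands have size
$\aleph_2$. Counting names shows that $\GCH$ is preserved, and that we can consider
every tree on $\omega_1$ of the final model at cofinally many stages. By Fact
\ref{old}(2), such a tree has all its branches as soon as it appears, and $T$ acquires
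no Aronszajn subtree. So in the end $T$ is club isomorphic to each of its everywhere
Kurepa subtrees and club embeds in every everywhere Kurepa tree. It therefore club
embeds in every Kurepa tree.
\end{proof}

\section{Concluding remarks}

Theorems \ref{main} and \ref{least} cannot be combined. The second conclusion below
adapts the weak diamond argument given for Aronszajn trees in \cite{AS}.

\begin{prop}\label{sharp}
Suppose that there is a Kurepa tree and that all everywhere Kurepa trees are club
isomorphic. Then every Kurepa tree has an Aronszajn subtree, and
$2^{\aleph_0}=2^{\aleph_1}$.
\end{prop}

\begin{proof}
Let $K$ be everywhere Kurepa. For an $\omega_1$-tree $X$, form $X^+$ by attaching a
copy of $K$ immediately above each node of $X$. Then $X^+$ is everywhere Kurepa, so
it is club isomorphic to $K$. Taking $X$ Aronszajn gives the first conclusion.

For each countable limit $\delta$ fix a cofinal $\ell_\delta\subseteq\delta$ of order
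type $\omega$. For a set $A$ of countable limit ordinals, let $X_A$ consist of the
$s\in2^{<\omega_1}$ whose support is finite or equals $\ell_\delta$ for some
$\delta\in A$. The proper initial segments of the characteristic function of
$\ell_\delta$ on $\delta$ form a chain, which has an upper bound in $X_A^+$ exactly
when $\delta\in A$.

All the trees $X_A^+$ are subtrees of one $\omega_1$-tree. So we can code club
isomorphisms $f$ from them to $K$ by elements of $2^{\omega_1}$, in such a way that
for club many $\delta$ the first $\delta$ digits code $f$ below level $\delta$. Let
$F$ take the value $1$ on these digits if the image of the above chain has an upper
bound in $K$, and $0$ otherwise. If $2^{\aleph_0}<2^{\aleph_1}$, then by \cite{DS}
there is $g\in2^{\omega_1}$ such that for every $u\in2^{\omega_1}$ we have
$F(u\rest\delta)=g(\delta)$ for stationarily many $\delta$. Let $A$ be the set of
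limit $\delta$ with $g(\delta)=0$. If $u$ codes a club isomorphism from $X_A^+$ to
$K$, then $F(u\rest\delta)=1-g(\delta)$ on a club, a contradiction.
\end{proof}

We do not know whether the inaccessible cardinal in Theorem \ref{main} is necessary.
There is evidence that it is. Suppose $X\subseteq\omega_1$,
$\omega_2^{L[X]}=\omega_2$, and $\omega_1^{L[X\cap\alpha]}=\omega_1$ for some
$\alpha<\omega_1$. Lamei Ramandi and Todorcevic \cite{LRT2} showed that if $V$ is a
semiproper forcing extension of $L[X]$, then there is a Kurepa tree with no Aronszajn
subtree. By Proposition \ref{sharp}, clause (1) of Theorem \ref{main} fails in every
such model.

\end{document}
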